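\documentclass[prb,amsmath,amssymb,twocolumn]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{The localization transition with inelastic scattering:\\ an exact relation between conductivity and thermopower}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Electric and thermoelectric transport near a mobility edge is studied in the presence of inelastic scattering, which rounds the edge by a temperature-dependent amount. For a rounded edge of scaling form and unknown shape, the conductivity and the thermopower are shown to obey an exact linear differential relation. It gives the conductivity critical exponent from three points of one isotherm, for any ratios between the temperature, the inelastic width and the distance to the transition. A second version needs no calibration of that distance. It is also proved that no finite set of conductivity values and derivatives can determine the exponent.
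\end{abstract}

\maketitle

\section{Introduction}

A disordered conductor at zero temperature turns from a metal into an insulator when its Fermi level crosses a mobility edge $E_m$ \cite{Anderson,Mott}. In the scaling theory \cite{Wegner,Gang4} this happens continuously, and the conductivity at energy $E$ is
\be
\sigma_0(E)=A\,(E-E_m)_+^{\,x},
\label{crit}
\ee
where $t_+=\max(t,0)$. The exponent $x$ identifies the universality class. Numerical work gives $x\approx1.57$ for noninteracting electrons in three dimensions \cite{Slevin}, while stress-tuned Si:P, for example, gives about $1$ \cite{Waff}. Experimental values are obtained at finite temperature $T$, so they depend on a theory of what the temperature does.

The thermopower $S$ supplies a second handle on $x$ \cite{CM,SI,Enderby}. For elastic transport it is a universal function of $\Delta/T$, where $\Delta=\mu-E_m$ and $\mu$ is the chemical potential. Imry and Amir \cite{IA} analyzed this function. They proposed to eliminate the poorly known $\Delta$ and to obtain $x$ from
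\be
\frac{dS}{dT}\Big|_{T\to0}\propto\sigma(T=0)^{-1/x}.
\label{IA}
\ee
Yamamoto {\it et al.} \cite{Yamamoto} added corrections to scaling, finite-size effects and further estimators of $x$. Hirosawa {\it et al.} \cite{Hirosawa} reconstructed a general $\sigma_0(E)$ from $\sigma$ and $S$, and Sato and Mori \cite{Sato} allowed its amplitude to vary with $T$. In all these works the {\em shape} of $\sigma_0(E)$ is the same at every temperature. Imry and Amir singled out the neglect of inelastic scattering as a serious restriction and called for its removal.

Inelastic scattering limits the coherence length and rounds the edge over an energy $b(T)$ \cite{Thouless,Imry80,Burmistrov}. For the usual mechanisms $b$ decreases more slowly than $T$, so cooling does not remove the effect. Villagonzalo {\it et al.} \cite{Vill} included it by inserting a measured scaling function, with known exponents, into the transport integrals. They found that $S$ then vanishes as $T\to0$, even at the transition. For $T\ll b$ one may use the customary collapse of $\sigma$ in the variable $\Delta/b$. In general, however, three energies compete, $\Delta$, $T$ and $b$, and there is no collapse. The same difficulty arises at quantum Hall transitions \cite{Coleridge}. We know of no earlier method for finding $x$ that remains valid when the three are comparable.

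Here we give such a method. Let $\alpha=\sigma S$ and $q=d\ln b/d\ln T$, and let a prime denote $\partial/\partial\mu$. We show that, whatever the shape of the rounded edge,
\be
\Delta\,\sigma'+T\alpha'+\frac{T}{q}\Big(\frac{\partial\sigma}{\partial T}-\alpha'\Big)=x\,\sigma .
\label{main}
\ee
Apart from the constants $x$, $E_m$ and $q$, everything in this equation is measured. We prove that it determines $x$ uniquely, with no extrapolation to $T=0$.

The results are exact consequences of a scaling hypothesis, Eq.~(\ref{scaling}) below, which contains Eq.~(\ref{crit}) as a special case. Like Eq.~(\ref{crit}), it is not derived from the Anderson Hamiltonian. We consider linear longitudinal transport. Phonon drag is left out, as are the correlations between successive inelastic hops that govern variable-range hopping deep in the insulator.

Section \ref{cond} sets up the model. In section \ref{therm} we derive Eq.~(\ref{main}) and analyze the thermopower. Section \ref{expo} shows how $x$ is determined, and why the thermopower is needed for this. Sections \ref{exp} and \ref{concl} discuss experiments and conclude. The appendices treat the heat carried in an inelastic transition and a property of the Fermi function.

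\section{The conductivity around the transition with inelastic scattering}
\label{cond}

\subsection{The block picture with inelastic transitions}

We put $k_B=e=\hbar=1$, count $S$ as positive for carriers above $\mu$, and write
\be
y=\frac{E-\mu}{T},\qquad k(y)=\frac{1}{4\cosh^2(y/2)} .
\ee
Divide the sample into identical blocks, as in Refs.~[\onlinecite{Thouless,IA}]. We now allow an electron to pass from energy $E_1$ in one block to energy $E_2$ in any block, exchanging the difference with a heat bath. Appendix \ref{heat} solves this model in linear response for arbitrary rates. The conductivity, the thermopower and the electronic thermal conductivity are given by
\begin{gather}
\sigma=m_0,\quad \alpha=\sigma S=m_1,\quad \kappa=T\Big(m_2-\frac{m_1^2}{m_0}\Big),\nonumber\\
m_n=\int dy\,y^n\,w .
\label{moments}
\end{gather}
Here $w\ge0$ is the contribution to $\sigma$ of the transitions with mean energy $E=(E_1+E_2)/2$. For elastic transitions $w=k(y)\sigma_0(E)$, which gives the Cutler-Mott formula. If the bath destroys the phase without changing the energy, different energies conduct in parallel. Equation (\ref{moments}) then holds without the assumption of identical blocks.

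\subsection{The critical behavior of the weight}

The standard argument for the form of $w$ is as follows \cite{Thouless,Imry80,Wegner}. In $d$ dimensions, the dimensionless conductance $g$ of a coherent block of side $L$ is a function of $(E-E_m)L^{1/\nu}$, where $\nu$ is the localization length exponent. Coherence ends when the Thouless energy of the block equals the inelastic rate $\gamma$, that is, when $g\sim\gamma L^d$. The conductivity $gL^{2-d}$ is therefore
\be
\sigma(E,\gamma)=\gamma^{x/\nu d}\,\cF\Big(\frac{E-E_m}{\gamma^{1/\nu d}}\Big),
\label{Weg}
\ee
with $x=(d-2)\nu$.

The rate itself depends on the excitation energy, $\gamma=\gamma_0(T)\phi(y)$. For instance, $\phi\propto\pi^2+y^2$ in a Fermi liquid. With $b=\gamma_0^{1/\nu d}$, the weight $k(y)\sigma(E,\gamma)$ takes the form
\be
w=b^{\,x}\,F\Big(\frac{E-E_m}{b},\,y\Big),
\label{scaling}
\ee
where in this example
\be
F(u,y)=k(y)\,\phi(y)^{x/\nu d}\,\cF\big(u\,\phi(y)^{-1/\nu d}\big).
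\label{example}
\ee
If $\gamma_0\propto T^p$, then $q=p/\nu d$. In three dimensions $\nu d\approx4.7$, so $q<1$ for all $p\le4$.

From now on Eq.~(\ref{scaling}) is our hypothesis, with $x>0$. The function $F$ is unknown and need not have the form (\ref{example}). The width $b(T)$ is any positive differentiable function with $q(T)\ne0$.

\subsection{The conductivity at finite temperatures}

Substituting Eq.~(\ref{scaling}) in Eq.~(\ref{moments}) gives
\begin{gather}
m_n=b^{\,x}\,\Psi_n(v,\theta),\qquad v=\Delta/b,\quad\theta=T/b,\nonumber\\
\Psi_n(v,\theta)=\int dy\,y^nF(v+\theta y,\,y).
\label{Psi}
\end{gather}
We make two regularity assumptions.

(i) $F$ is continuous in $u$, and $0\le F\le c_0(1+|u|)^xe^{-a|y|}$ for some $c_0,a>0$. The ratio $F/|u|^x$ tends to $Ak(y)$, with $A>0$, as $u\to+\infty$, and to $0$ as $u\to-\infty$. In other words, Eq.~(\ref{crit}) is recovered far from the rounded region.

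(ii) $\Psi_0$ is positive and real-analytic for $\theta>0$. This expresses the absence of a transition at finite temperature.

When the rate is independent of energy, $F=k(y)\cF(u)$ and (ii) follows from (i). Indeed, in that case
\be
\Psi_0=\int du\,\cF(u)\,K(u;v,\theta),\quad K=\frac1\theta\,k\Big(\frac{u-v}{\theta}\Big).
\label{kernel}
\ee
The kernel is analytic in $(v,\theta)$ and decays exponentially in $u$, uniformly in a complex neighborhood of each point. The elastic theory of Ref.~[\onlinecite{IA}] is the case $\cF=Au_+^x$, in which $b$ drops out.

The form $\sigma=b^x\Psi_0(v,\theta)$ by itself says nothing about $x$ in a finite range of data. If $b\propto T^q$ with $q\neq1$, then $b$ is a power of $\theta$, and any change of $x$ can be absorbed in $\Psi_0$. Additional structure is needed, and the thermopower provides it.

\section{Thermal and thermoelectric transport}
\label{therm}

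\subsection{General relationships}

Integrate Eq.~(\ref{Psi}) over $v$:
\be
\int_{v_1}^{v_2}\!\Psi_n\,dv=\int dy\,y^n\int_{v_1+\theta y}^{v_2+\theta y}\!F(u,y)\,du .
\ee
By (i) we may differentiate the right-hand side with respect to $\theta$ under the integral. The result is $\Psi_{n+1}(v_2,\theta)-\Psi_{n+1}(v_1,\theta)$. For $n=0$, using (ii), we obtain
\be
\partial_\theta\Psi_0=\partial_v\Psi_1 .
\label{Ward}
\ee
In particular, $\partial_v\Psi_1$ is analytic.

In the elastic theory, Eq.~(\ref{Ward}) follows from the familiar property $\partial_Tf=-y\,\partial_Ef$ of the Fermi function $f$. Mathematically it is the known relation between successive moments of a ray transform \cite{Shar}. What matters here is that it holds for any dependence of $F$ on $y$, and therefore survives inelastic scattering.

At fixed $\mu$ we have $T\partial_Tb=qb$, $T\partial_Tv=-qv$ and $T\partial_T\theta=(1-q)\theta$. Applying $T\partial_T$ to $\sigma=b^x\Psi_0$ and using Eq.~(\ref{Ward}), we find
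\be
T\frac{\partial\sigma}{\partial T}=qx\,\sigma-q\Delta\,\sigma'+(1-q)\,T\alpha' .
\label{RG}
\ee
This is Eq.~(\ref{main}). It is an equation of the Callan-Symanzik type, in which the unknown derivative with respect to $\theta$ has been replaced by a measurable quantity.

Its meaning is seen by defining
\be
\cI=T\Big(\frac{\partial\sigma}{\partial T}-\alpha'\Big)=q\,\big(x\sigma-\Delta\sigma'-T\alpha'\big).
\label{I}
\ee
The last bracket equals $b\,\partial\sigma/\partial b$ at fixed $\Delta$ and $T$. Thus $T\partial_T\sigma$ splits into two separately measurable parts. The part $T\alpha'$ is due to the smearing of the Fermi function. The remainder $\cI$ is due to the change of the inelastic rate.

In the elastic theory $\cI=0$. As a check, the expansions
\[
\frac{\sigma}{A}\simeq\Delta^x+\frac{\pi^2}{6}x(x-1)T^2\Delta^{x-2},\qquad
\frac{\alpha}{A}\simeq\frac{\pi^2}{3}xT\Delta^{x-1}
\]
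of Ref.~[\onlinecite{IA}] make both expressions in Eq.~(\ref{I}) vanish to order $T^2$.

\subsection{Analysis of the thermopower}
\label{analysis}

Let $\theta\to\infty$ at fixed $z=\Delta/T$. By (i) and dominated convergence,
\be
\frac{m_n}{T^x}\to AJ_n(z),\qquad J_n=\int dy\,y^n(y+z)_+^x\,k(y).
\label{elastic}
\ee
Hence $S\to Y_x(z)\equiv J_1/J_0$, the elastic scaling function of Refs.~[\onlinecite{SI,IA}].

For $q<1$, however, cooling leads to the opposite limit, $\theta\to0$. Suppose that $F$ is even in $y$, that $\partial_uF$ is continuous and obeys the bound in (i), and that $\Psi_0(v,0)>0$. Then $\Psi_1(v,0)=0$ and $\partial_\theta\Psi_1=\partial_v\Psi_2$, so that
\be
S=\theta\,\frac{\partial_v\Psi_2(v,0)}{\Psi_0(v,0)}+o(\theta).
\label{low}
\ee
To leading order this says $\alpha=\partial\kappa/\partial\mu$, which reduces to the Mott formula when the Wiedemann-Franz law holds. At $\Delta=0$ it gives $S=O(T^{1-q})$ in place of a finite limit, in agreement with Ref.~[\onlinecite{Vill}].

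The Wiedemann-Franz law need not hold. For Eq.~(\ref{example}) with even $\phi$, at $\Delta=0$,
\be
\frac{\kappa}{\sigma T}\to\frac{\int y^2\,\phi^{1-2/d}\,k\,dy}{\int\phi^{1-2/d}\,k\,dy}.
\ee
For $d>2$ this exceeds $\pi^2/3$ whenever $\phi$ increases with $|y|$, by Chebyshev's inequality. A similar enhancement is known for inelastic cotunneling \cite{Kubala}.

Between the two limits there is a simple bound. Take $F=k(y)\cF(u)$, and suppose that dephasing does not reduce the conductivity of extended states. By Eq.~(\ref{Weg}) this means that $\cF(u)/u^x$ is nonincreasing for $u>0$. Then, for all $\Delta$, $T$ and $b$,
\be
S\le Y_x(\Delta/T).
\label{bound}
\ee

To prove this, let $w_0=k(y)(y+z)_+^x$ and $Y=Y_x(z)$, so that $Y>-z$. Choose $c$ such that $w=cw_0$ at $y=Y$. The ratio $w/w_0$ is nonincreasing for $y>-z$, and $w_0=0$ otherwise. Hence $(y-Y)(w-cw_0)\le0$ for all $y$. Integrating and using $\int(y-Y)w_0\,dy=0$ gives Eq.~(\ref{bound}).

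The bound is sharp, by Eq.~(\ref{elastic}). The same argument shows that $Y_x(z)$ increases strictly with $x$, as was seen numerically in Ref.~[\onlinecite{Yamamoto}]. For this class of edges, inserting the measured $S$ and the true $z$ in the elastic formula can therefore only underestimate $x$.

\section{Determination of the critical exponent}
\label{expo}

\subsection{One isotherm}
\label{iso}

Fix $T$. At three chemical potentials $\mu_i$, form the measured numbers
\be
a_i=\frac{\sigma'}{\sigma},\qquad c_i=\frac{\cI}{\sigma},\qquad X_i=\frac{\mu\sigma'+T\alpha'}{\sigma}.
\ee
Equation (\ref{main}) states that they lie on a plane:
\be
X_i=x+E_m\,a_i-c_i/q .
\label{plane}
\ee
Choose weights $\lambda_i$ such that
\be
\sum_i\lambda_i=1,\qquad \sum_i\lambda_ia_i=\sum_i\lambda_ic_i=0 .
\label{weights}
\ee
Then
\be
\boxed{\;x=\sum_{i=1}^3\lambda_iX_i\;}
\label{formula}
\ee
This formula contains neither $F$ nor $b$, $q$, $A$ or $E_m$. It remains to show that the weights exist.

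{\em At any temperature, and in any interval of $\mu$, Eqs.~(\ref{weights}) can be solved for almost every choice of the three points.}

We first show that $\sigma$ is not a linear combination of $\sigma'$ and $\cI$ on any interval. If it were, the same linear relation would hold for all $\mu$, since the three functions are analytic. Rewrite Eq.~(\ref{I}) as
\[
\cI=q\,\big[(x+1)\sigma-(\Delta\sigma+T\alpha)'\big].
\]
By (i), $\sigma/\Delta^x\to A$ and $\alpha=O(\Delta^x)$ as $\Delta\to\infty$. Integrate each of the three functions over $0<\Delta<M$, divide by $M^{x+1}$, and let $M\to\infty$. For $\sigma$ the limit is $A/(x+1)$. For $\sigma'$ it is $0$, and for $\cI$ it is $q(A-A)=0$. This contradicts the supposed relation. The limit concerns only the scaling function; no measurement far from the transition is involved.

Now let $f_1,\dots,f_r$, with $r\le2$, be a basis of the span of $\sigma'/\sigma$ and $\cI/\sigma$. We have shown that $1,f_1,\dots,f_r$ are linearly independent on the interval. The determinant of their values at $r+1$ points is thus an analytic function of those points that is not identically zero. It is nonzero almost everywhere. Wherever it is nonzero, Eqs.~(\ref{weights}) can be solved using these $r+1$ points. This completes the proof.

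Since the weights are built from the data alone, all models of the form (\ref{scaling}) that fit the data have the same $x$. When $r=2$, Eqs.~(\ref{plane}) give $E_m$ and $q$ as well. A temperature-dependent shift of $\mu-E_m$, common to the three points, does no harm. It only adds multiples of $a_i$, which Eqs.~(\ref{weights}) remove.

The error caused by corrections to scaling can be given exactly. Let $w(\epsilon,y,b)$, with $\epsilon=E-E_m$, be any weight for which differentiation under the integral is allowed, with no scaling assumed. From $m_n=\int y^nw(\Delta+Ty,y,b)\,dy$ we get
\[
\Delta\sigma'+T\alpha'=\int\epsilon\,\partial_\epsilon w\,dy,\qquad
\cI=q\int b\,\partial_bw\,dy .
\]
The right-hand side of Eq.~(\ref{formula}) then equals $\sum_i\lambda_i\bar x_i$, where
\be
\bar x=\frac1\sigma\int dy\,(\epsilon\,\partial_\epsilon+b\,\partial_b)\,w .
\ee
Suppose, for example, that $w$ contains a correction homogeneous of degree $x+\omega$ in $(\epsilon,b)$, which contributes a fraction $\eta$ of $\sigma$. Then $\bar x=x+\omega\eta$, and
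\be
\Big|\sum_i\lambda_iX_i-x\Big|\le\omega\,\max_i|\eta_i|\,\sum_i|\lambda_i| .
\label{error}
\ee
Finite values of $T/\Delta$ and $b/\Delta$ cause no bias of their own.

\subsection{Eliminating the control parameter}
\label{elim}

The merit of Eq.~(\ref{IA}) is that $\Delta$ need not be known. This feature can be kept. Label the samples by a parameter $s$, such as doping or stress. Let $\Delta(s)>0$ be an unknown, twice continuously differentiable function, independent of $T$, with $\dot\Delta=d\Delta/ds\ne0$. Let $b\propto T^q$ with $0<q<1$, the same for all samples. Equation (\ref{RG}) becomes
\begin{gather}
T\partial_T\sigma=h\,\sigma-P\,\partial_s\sigma+Q\,T\partial_s\alpha,\label{fit}\\
h=qx,\qquad P=q\Delta/\dot\Delta,\qquad Q=(1-q)/\dot\Delta .\nonumber
\end{gather}
The coefficients do not depend on $T$. At each $s$ they follow from a linear fit, provided the three functions of $T$ on the right are independent. Then
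\be
q=Q\,\frac{d}{ds}\Big(\frac PQ\Big),\qquad x=\frac hq,\qquad \Delta=\frac{1-q}{q}\,\frac PQ .
\ee
Uniqueness holds even without that proviso.

{\em The values of $\sigma$ and $S$ on any open rectangle of $(s,T)$ determine $x$ and the function $\Delta(s)$.}

Suppose that $\tilde x$, $\tilde q\in(0,1)$ and a function $\tilde\Delta(s)$ of the same kind also satisfy Eq.~(\ref{fit}) on the rectangle. Use the true $\Delta$ as coordinate, and put $\rho(\Delta)=d\Delta/d\tilde\Delta$. Then
\be
T\partial_T\sigma=\tilde q\tilde x\,\sigma-\tilde q\tilde\Delta\rho\,\sigma'+(1-\tilde q)\rho\,T\alpha' .
\label{rival}
\ee
At fixed $\Delta$ every term is analytic in $T$, so Eq.~(\ref{rival}) holds for the scaling form at all $T>0$. We set $T=\Lambda t$ and take two limits in $\Lambda$. By (i), the limits below are attained boundedly on compact sets of $(\Delta,t)$. They may therefore be differentiated as distributions, and the derivatives multiplied by the continuously differentiable coefficients of Eq.~(\ref{rival}).

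As $\Lambda\to0$ we have $b\to0$, so $\sigma\to A\Delta^x$ and $T\alpha\to0$. Equation (\ref{rival}) gives
\be
\rho\,\tilde\Delta=\tilde x\,\Delta/x .
\label{one}
\ee

As $\Lambda\to\infty$ we have $\theta\to\infty$ and $z\to0$. As in Eq.~(\ref{elastic}), $\Lambda^{-x}\sigma\to\sigma_\infty\equiv AJ_0(0)\,t^x$. Hence $\Lambda^{-x}\sigma'\to0$ and $\Lambda^{-x}T\partial_T\sigma\to x\sigma_\infty$. The true relation (\ref{RG}) then shows that $\Lambda^{-x}T\alpha'\to x\sigma_\infty$. Equation (\ref{rival}) gives
\be
x=\tilde q\tilde x+(1-\tilde q)\rho\,x .
\label{two}
\ee

By Eq.~(\ref{two}), $\rho$ is constant. Differentiating Eq.~(\ref{one}) with respect to $\Delta$ now gives $1=\tilde x/x$. Then Eq.~(\ref{two}) gives $\rho=1$, and Eq.~(\ref{one}) gives $\tilde\Delta=\Delta$.

\subsection{The conductivity alone is not enough}
\label{nogo}

One might hope for a formula like Eq.~(\ref{formula}) that uses more points, or higher derivatives, of $\sigma$ alone. None exists, even when $E_m$ and $b(T)$ are known and the rate is independent of energy.

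{\em Let $F=k(y)\cF(u)$ satisfy (i), with $\cF>0$, and let $b\propto T^q$ with $q\ne1$. Fix finitely many points $(\mu_i,T_i)$ and an order $N$. For every $\tilde x$ close enough to $x$ there is a positive $\tilde\cF$, satisfying (i) with exponent $\tilde x$, whose conductivity agrees with $\sigma$ at these points together with all derivatives up to order $N$.}

Since $q\ne1$, the variables $(v,\theta)$ are smooth coordinates on the half-plane of $(\mu,T)$. We need $\tilde\Psi_0-b^{\,x-\tilde x}\Psi_0$ and its derivatives up to order $N$ to vanish at the points $(v_i,\theta_i)$. By Eq.~(\ref{kernel}), this prescribes the integrals of $\tilde\cF$ against the finitely many functions
\be
K_\beta(u)=\partial_v^{\,j}\partial_\theta^{\,l}K(u;v_i,\theta_i),\quad j+l\le N,
\label{Kb}
\ee
where $\beta=(i,j,l)$. Appendix \ref{indep} shows that they are linearly independent on any interval. Hence there are continuous functions $\chi_\beta$, supported in $[0,1]$, with $\int\chi_\beta K_{\beta'}\,du=\delta_{\beta\beta'}$. Put
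\be
\tilde\cF=(1+u^2)^{(\tilde x-x)/2}\,\cF+\sum_\beta t_\beta\,\chi_\beta .
\ee
Each prescribed integral fixes one coefficient $t_\beta$. These coefficients are continuous in $\tilde x$ and vanish at $\tilde x=x$. So $\tilde\cF>0$ for $\tilde x$ near $x$, and the first term supplies the tails required by (i). This proves the statement.

Thus no finite amount of local information on $\sigma$ fixes $x$, whereas first derivatives at three points suffice once $S$ is included.

\section{Brief discussion of experiments}
\label{exp}

Imry and Amir \cite{IA} analyzed data on indium oxide \cite{Zvi} in two ways. The low-temperature slopes gave $x\approx1$. A fit that included the saturation of $S$ gave $x\approx0.1$, a value they did not trust.

Equation (\ref{bound}) shows that dephasing biases the second estimate in this direction, and the bias can be large. Take $\Delta=0$ and $F=k\cF$ with $\cF(0)>0$. As $\theta$ runs from $0$ to $\infty$, $S$ varies continuously from $0$ to $Y_x(0)$. Every apparent exponent between $0$ and the true $x$ therefore occurs at some $\theta$. We have not reanalyzed those data, and we do not claim that this is the only effect present.

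The method needs derivatives with respect to the control parameter, so a sample that can be tuned continuously, as by stress \cite{Waff}, is preferable. Errors in the $X_i$ are amplified by at most $\sum_i|\lambda_i|$. This factor is known from the data, and it is large when the points $(a_i,c_i)$ are nearly collinear. The hypothesis can also be tested: further points must lie on the plane (\ref{plane}), and different isotherms must give the same $x$.

The gain over earlier methods is greatest when $T$ and $b$ are comparable. For $T\ll b$, under the conditions of Eq.~(\ref{low}), $T\alpha'$ is of relative order $\theta^2$. Equation (\ref{main}) then reduces to ordinary one-variable scaling, and the fit (\ref{fit}) becomes poorly conditioned. For $T\gg b$ the elastic theory is recovered.

\section{Concluding remarks}
\label{concl}

We have extended the joint analysis of conductivity and thermopower near a mobility edge to inelastic scattering of any strength. For every edge of the form (\ref{scaling}), the thermopower separates Fermi smearing from inelastic rounding exactly. This gives the explicit formula (\ref{formula}) for $x$ at a single finite temperature, with the error bound (\ref{error}). As in Eq.~(\ref{IA}), the distance to the transition can be eliminated. Neither the sharp edge nor the limit $T\to0$ is required. Section \ref{nogo} turns the recommendation of Ref.~[\onlinecite{IA}], to measure both quantities, into a necessity for any exact local method.

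Two situations lie outside Eq.~(\ref{scaling}) and remain open. One is an inelastic rate that itself depends singularly on $\Delta$, as may happen for electron-electron scattering. The other is hopping in a strongly inhomogeneous network, where the local Fermi distributions used in appendix \ref{heat} are no longer the solution.

\appendix

\section{The heat carried in an inelastic transition}
\label{heat}

We use the linearization familiar from hopping theory \cite{MA,Zvyagin}. Let $\Gamma(\mathbf R;E_1,E_2)\,dE_1dE_2$ be the equilibrium number of transitions, per unit time and volume, from $E_1$ in a block to $E_2$ in the block displaced by $\mathbf R$. It includes the occupation factors. The blocks are identical and inversion symmetric, so $\Gamma$ is even in $\mathbf R$. By detailed balance, it is also the flux of the reverse process. The bath is in local equilibrium and acts at the midpoint of the hop.

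Give each block a Fermi distribution with its local temperature and electrochemical potential. The ratio of the forward to the backward flux is $e^{\delta}$, where
\be
\delta=\frac{E_2-\mu_2}{T_2}-\frac{E_1-\mu_1}{T_1}+\frac{E_1-E_2}{T_{\rm mid}}
\ee
is the entropy produced. To first order in uniform gradients,
\be
\delta=-\frac1T\,\mathbf R\cdot(\nabla\mu+y\,\nabla T),
\ee
with $y=(E-\mu)/T$ and $E=(E_1+E_2)/2$.

The net flux $\Gamma\delta$ is odd in $\mathbf R$. Its sum over $\mathbf R$ vanishes for each pair of energies. The assumed distributions are therefore stationary to first order, however strong the inelastic transitions are.

The electron carries heat $E_1-\mu$ over the first half of the hop and $E_2-\mu$ over the second, or $Ty$ on average. The particle and heat currents are thus
\be
\binom{\mathbf j}{\mathbf j_Q}=\frac12\sum_{\mathbf R}\mathbf R\int dE_1dE_2\,\binom{1}{Ty}\,\Gamma\,\delta .
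\ee
Writing $dE_1dE_2=T\,dy\,d\Omega$ with $\Omega=E_2-E_1$, we obtain, along the gradients,
\[
j=-m_0\nabla\mu-m_1\nabla T,\qquad j_Q=-T(m_1\nabla\mu+m_2\nabla T).
\]
The $m_n$ are the moments of
\be
w=\frac12\sum_{\mathbf R}R_\parallel^2\int d\Omega\;\Gamma\Big(\mathbf R;E-\frac\Omega2,E+\frac\Omega2\Big).
\ee
This is Eq.~(\ref{moments}), and the Onsager relation is manifest.

\section{Independence of the Fermi kernels}
\label{indep}

Suppose that $\sum c_{ijl}\,\partial_v^{\,j}\partial_\theta^{\,l}K(u;v_i,\theta_i)$ vanishes on an interval of $u$, with distinct points $(v_i,\theta_i)$ and coefficients not all zero. The sum is meromorphic in $u$, so it vanishes identically. Discard the points whose coefficients are all zero. Among the rest, let point $1$ have the smallest $\theta$, and let $r$ be the largest $j+l$ for which $c_{1jl}\ne0$.

The only singularities of $K$ are at $u=v+i\pi n\theta$, with $n$ odd. The principal part there is $-\theta\,(u-v-i\pi n\theta)^{-2}$. At $u=v_1+i\pi n\theta_1$, the terms of point $1$ therefore have a pole of order $r+2$ with coefficient
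\be
-\theta_1\,(r+1)!\,\sum_{l=0}^{r}c_{1,r-l,l}\,(i\pi n)^l .
\label{pole}
\ee
Take $n$ to be an odd prime. Another point $i$ has a pole at the same place only if $v_i=v_1$ and $\theta_i/\theta_1=n/n'$ for a positive integer $n'$. In that case $\theta_i>\theta_1$, so $n'<n$ and the fraction is in lowest terms. For each $i$ this can happen for at most one prime.

The polynomial (\ref{pole}) must therefore vanish for infinitely many $n$, and so all its coefficients are zero. This contradicts the choice of $r$.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).
\bibitem{Mott} N. F. Mott and E. A. Davis, {\it Electronic Processes in Non-Crystalline Materials} (Clarendon, Oxford, 1979).
\bibitem{Wegner} F. Wegner, Z. Phys. B {\bf 25}, 327 (1976).
\bibitem{Gang4} E. Abrahams, P. W. Anderson, D. C. Licciardello and T. V. Ramakrishnan, Phys. Rev. Lett. {\bf 42}, 673 (1979).
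\bibitem{Slevin} K. Slevin and T. Ohtsuki, New J. Phys. {\bf 16}, 015012 (2014).
\bibitem{Waff} S. Waffenschmidt, C. Pfleiderer and H. v. L\"ohneysen, Phys. Rev. Lett. {\bf 83}, 3005 (1999).
\bibitem{CM} M. Cutler and N. F. Mott, Phys. Rev. {\bf 181}, 1336 (1969).
\bibitem{SI} U. Sivan and Y. Imry, Phys. Rev. B {\bf 33}, 551 (1986).
\bibitem{Enderby} J. E. Enderby and A. C. Barnes, Phys. Rev. B {\bf 49}, 5062 (1994).
\bibitem{IA} Y. Imry and A. Amir, in {\it 50 Years of Anderson Localization}, edited by E. Abrahams (World Scientific, Singapore, 2010); arXiv:1004.0966.
\bibitem{Yamamoto} K. Yamamoto, A. Aharony, O. Entin-Wohlman and N. Hatano, Phys. Rev. B {\bf 96}, 155201 (2017); arXiv:1707.08286.
\bibitem{Hirosawa} T. Hirosawa {\it et al.}, arXiv:2206.01100.
\bibitem{Sato} N. Sato and T. Mori, arXiv:2611.08881.
\bibitem{Thouless} D. J. Thouless, Phys. Rev. Lett. {\bf 39}, 1167 (1977).
\bibitem{Imry80} Y. Imry, Phys. Rev. Lett. {\bf 44}, 469 (1980).
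\bibitem{Burmistrov} I. S. Burmistrov, S. Bera, F. Evers, I. V. Gornyi and A. D. Mirlin, Ann. Phys. (N.Y.) {\bf 326}, 1457 (2011); arXiv:1011.3616.
\bibitem{Vill} C. Villagonzalo, R. A. R\"omer, M. Schreiber and A. MacKinnon, Phys. Rev. B {\bf 62}, 16446 (2000); arXiv:cond-mat/0006083.
\bibitem{Coleridge} P. T. Coleridge and P. Zawadzki, arXiv:cond-mat/9903246.
\bibitem{Shar} V. A. Sharafutdinov, {\it Integral Geometry of Tensor Fields} (VSP, Utrecht, 1994).
\bibitem{Kubala} B. Kubala, J. K\"onig and J. Pekola, Phys. Rev. Lett. {\bf 100}, 066801 (2008).
\bibitem{Zvi} Z. Ovadyahu, J. Phys. C {\bf 19}, 5187 (1986).
\bibitem{MA} A. Miller and E. Abrahams, Phys. Rev. {\bf 120}, 745 (1960).
\bibitem{Zvyagin} I. P. Zvyagin, Phys. Status Solidi B {\bf 58}, 443 (1973).
\end{thebibliography}

\end{document}
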